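\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\newcommand{\hTor}{\widehat{\Tor}}

\newtheorem{fact}{Fact}[section]
\newtheorem{lemma}[fact]{Lemma}
\newtheorem{theorem}[fact]{Theorem}
\newtheorem{definition}[fact]{Definition}
\newtheorem{proposition}[fact]{Proposition}
\newtheorem{corollary}[fact]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[fact]{Example}
\newtheorem{remark}[fact]{Remark}

\title[Chern and Hodge numbers of Bogomolov--Guan manifolds]{Chern numbers and Hodge numbers of Bogomolov--Guan manifolds}
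\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Bogomolov--Guan manifolds, which are compact, simply connected and holomorphic symplectic, but not K\"ahler. We prove that in every dimension they have the same Chern numbers as the generalized Kummer varieties, as conjectured by Kurnosov and R\'ios Ortiz. We also give an explicit formula for all their Hodge and Betti numbers. Lastly, we show that in each even complex dimension at least four they represent infinitely many homotopy types.
\end{abstract}

\maketitle

\section{Introduction}

Hodge numbers and characteristic numbers are the first invariants one wants to know for a compact holomorphic symplectic manifold. For the generalized Kummer variety $K_n$ of Beauville \cite{Be} both are well understood: the Hodge numbers were calculated by G\"ottsche and Soergel \cite{GS}, and the Chern numbers by Nieper-Wi{\ss}kirchen \cite{NW}. Guan \cite{Gu} and Bogomolov \cite{Bo} found a non-K\"ahler relative of $K_n$, by starting from a Kodaira surface instead of an abelian surface. The resulting {\em Bogomolov--Guan manifold} $Q_{n,t}$ is compact, simply connected and holomorphic symplectic. It has complex dimension $2n$, and it depends on an integer $t\neq0$.

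In the present paper we calculate these invariants for $Q_{n,t}$, for all $n\geq 2$. The construction is recalled in Section \ref{sec:BG}. Our three results are described in the subsections below.

\subsection{Chern numbers}

Kurnosov and R\'ios Ortiz \cite{KR} proved that $Q_{n,t}$ and $K_n$ have the same Euler characteristic and the same Todd genus. For $n=2,3$ they showed that all Chern numbers agree, and they conjectured that this holds for every $n$. Their method goes through the $\chi_y$-genus, which does not determine the Chern numbers for $n\geq4$.

In Theorem \ref{thm:chern} we prove this conjecture. Both manifolds are fibered over $\PP^n$, and away from finitely many fibers they carry local actions of an elliptic curve without fixed points. For a suitable metric the Chern numbers are therefore integrals over a neighborhood of these special fibers, and there the two manifolds are isomorphic.

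\subsection{Hodge and Betti numbers}

The cohomology of $Q_{n,t}$ is different from that of $K_n$. For example $b_2(Q_{n,t})=6$, while $b_2(K_n)=7$. In \cite{KR} this cohomology is decomposed into summands indexed by the partitions of $n+1$. Each summand is the invariant cohomology of a union of nilmanifolds, and the Hodge diamond is worked out for $n=2,3$.

In Proposition \ref{prop:main} we calculate the cohomology of all these nilmanifolds, together with the action of the relevant permutation group. The tool is Tate homology over the exterior algebra on three generators. The outcome is Theorem \ref{thm:hodge}, a formula of G\"ottsche--Soergel type for the Hodge numbers of $Q_{n,t}$.

\subsection{Homotopy types}

None of the numbers above depends on $t$. In Theorem \ref{thm:torsion} we show that the torsion of $H^4(Q_{n,t};\Z)$ does. Hence for each $n\geq2$ the cobordism class of $K_n$ contains infinitely many homotopy types of simply connected holomorphic symplectic manifolds, all with the same Hodge numbers. In particular the finiteness of deformation types, discussed in the introduction of \cite{KR}, fails without the K\"ahler assumption.

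\section{The Bogomolov--Guan manifolds}\label{sec:BG}

In this section we recall the construction of \cite{Gu,Bo} in the form given in \cite[\S2]{KR}, and we compare it locally with the construction of $K_n$.

\subsection{Notation}

We fix $n\geq2$ and put $m=n+1$. Let $E$ and $F=\C^*/\gamma^{\Z}$ be elliptic curves, both written additively. Let $B\subset E^m$ and $T\subset F^m$ be the kernels of the summation maps. The quotient $B/S_m\simeq\PP^n$ parameterizes the effective divisors on $E$ of degree $m$ and sum $0$. For an open set $O\subset E$ let $U_O\subset\PP^n$ be the set of divisors supported in $O$.

\subsection{The torus bundle}\label{sec:bundle}

Let $L$ be a line bundle of degree $t\neq0$ on $E$, and let $p_i:B\to E$ be the projections. The tensor product of the line bundles
\begin{equation}\label{eq:Pi}
\cP_i=p_i^*L^{m}\otimes\bigotimes_{j=1}^m p_j^*L^{-1},\qquad i=1,\dots,m,
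\end{equation}
is canonically trivial. Consider the tuples $(v_1,\dots,v_m)$ of vectors $v_i\in\cP_i$ over a common point of $B$, with $v_1\otimes\dots\otimes v_m=1$. We identify $(v_i)$ with $(\gamma^{a_i}v_i)$ for integers $a_i$ with sum $0$. The quotient is a holomorphic principal $T$-bundle $M\to B$, on which $S_m$ acts by permuting the indices. The same construction for the trivial bundle $L$ gives $M_0=B\times T$, which is the kernel of the summation map of $(E\times F)^m$.

By \cite[Lemma 2.1]{KR} and its proof, $M$ carries $(1,0)$-forms $x_i,y_i$, $i=1,\dots,m$, permuted by $S_m$, such that
\begin{equation}\label{eq:forms}
\sum_i x_i=\sum_i y_i=0,\qquad dx_i=0,\qquad dy_i=\sum_j x_j\bar x_j-m\,x_i\bar x_i.
\end{equation}
Here $x_i$ is the pull-back by $p_i$ of a holomorphic form on $E$, the forms $y_i$ are $T$-invariant, and $x_1,\dots,x_n,y_1,\dots,y_n$ is a coframe.

\subsection{The resolution}

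The manifold $Q=Q_{n,t}$ is the resolution $f:Q\to M/S_m$ which is locally isomorphic to the Hilbert--Chow resolution $K=K_n\to M_0/S_m$.

Both resolutions are blow-ups. By Haiman's theorem \cite{Ha} the Hilbert scheme of points of a surface is the blow-up of the symmetric product along the ideal generated by the products of two alternating functions. After the \'etale base change $(E\times F)\times M_0/S_m\to\Sym^m(E\times F)$ we obtain the same description of $K\to M_0/S_m$. The ideal is preserved by local isomorphisms of the quotient spaces. Indeed, such an isomorphism lifts to the local covers \cite{Pr}. The lift respects the sign characters, since the transpositions are exactly the elements whose fixed locus has codimension two. Hence $Q$ is the blow-up of $M/S_m$ along the ideal defined in the same way.

It follows that $S_m$-equivariant isomorphisms between invariant open subsets of $M$ or $M_0$ lift to the resolutions. So do holomorphic group actions commuting with $S_m$. We denote the natural projections by
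\[
\pi:Q\to\PP^n,\qquad \pi_0:K\to\PP^n.
\]

\subsection{Local comparison with the Kummer variety}

\begin{lemma}\label{lem:local}
Let $O\subsetneq E$ be an open set. Over $B\cap O^m$ there is an $S_m$-equivariant isomorphism of $T$-bundles $M\simeq M_0$. It induces an isomorphism $\phi_O:\pi^{-1}(U_O)\to\pi_0^{-1}(U_O)$ over $U_O$.
\end{lemma}

\begin{proof}
Since $O$ is an open Riemann surface, $L$ has a nowhere vanishing holomorphic section $s$ on $O$. The vectors $v_i=s(z_i)^m\otimes\bigotimes_j s(z_j)^{-1}$ define an $S_m$-equivariant section of $M$ over $B\cap O^m$.
\end{proof}

If $s$ is replaced by $gs$, and $\bar g:O\to F$ is the image of the function $g$, then the fiber coordinates $(\xi_1,\dots,\xi_m)\in T$ change by
\begin{equation}\label{eq:transition}
\xi_i\longmapsto \xi_i-m\,\bar g(z_i)+\sum_j\bar g(z_j).
\end{equation}

\begin{remark}
As reported in \cite[\S1.3]{KR}, Abasheva has announced that $Q$ is a Shafarevich--Tate twist of $K$. Lemma \ref{lem:local} is the elementary part of that picture, and it is all we need.
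\end{remark}

\section{Local torus actions and Chern numbers}\label{sec:chern}

The Chern numbers of a compact manifold with a nowhere vanishing holomorphic vector field are zero, see Bott \cite{Bott}. The idea of replacing a global action with a system of local torus actions is due to Cheeger and Gromov \cite{CG}, and the corresponding localization of characteristic numbers was studied by Yang \cite{Ya}. In our situation the tori are complex, which allows a direct argument with Hermitian metrics.

\subsection{The local actions}

Let $O_1,\dots,O_l\subset E$ be pairwise disjoint open sets, and let $\lambda_1,\dots,\lambda_l$ be positive integers with sum $m$. Let $U\subset \PP^n$ be the open set of divisors which have degree $\lambda_a$ in $O_a$ for every $a$. The compact group
\[
T_\lambda=\Big\{(\xi_1,\dots,\xi_l)\in F^l\ :\ \sum_a\lambda_a\xi_a=0\Big\}
\]
acts on the preimage of $U$ in $M$. Namely, a point over $z\in B$ is translated by the element $(\xi_{a(1)},\dots,\xi_{a(m)})\in T$, where $z_i\in O_{a(i)}$. This action is holomorphic and commutes with $S_m$, so it lifts to $\pi^{-1}(U)$. In the same way $T_\lambda$ acts on $\pi_0^{-1}(U)$, and the isomorphisms $\phi_O$ intertwine the two actions.

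The stabilizers of these actions are finite, since $T$ acts freely on $M$ and $S_m$ is finite.

Fix a flat metric on $E$ and a number $\varepsilon>0$. An {\em $\varepsilon$-splitting} of $D\in\PP^n$ is a decomposition $D=D_1+D_2$ into nonzero effective divisors whose supports are at distance greater than $\varepsilon$. Take disjoint neighborhoods $O_1,O_2$ of the two supports, and let $\lambda_a=\deg D_a$. The homomorphism
\[
F\to T_\lambda,\qquad \xi\mapsto(\lambda_2\xi,-\lambda_1\xi)
\]
defines an action of $F$ with finite stabilizers over a neighborhood of $D$. We call it the action of the splitting.

\subsection{Admissible metrics}

The following definition and the two lemmas apply to $\pi_0$ as well as to $\pi$.

\begin{definition}
Let $U\subset\PP^n$ be open. A Hermitian metric on $\pi^{-1}(U)$ is {\em admissible} if for every $D\in U$ and every $\varepsilon$-splitting of $D$ it is invariant under the action of the splitting over some neighborhood of $D$.
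\end{definition}

The actions preserve the fibers of $\pi$. Hence, if we glue admissible metrics by a partition of unity pulled back from $\PP^n$, then the result is admissible.

\begin{lemma}\label{lem:exist}
There exists an admissible metric on $Q$.
\end{lemma}

\begin{proof}
It is enough to find one over a neighborhood of each $D_0=\sum_a\lambda_a[z_a]$, where the points $z_a$ are distinct. Choose disjoint discs $O_a\ni z_a$ of diameter less than $\varepsilon$, and let $U$ be the corresponding neighborhood of $D_0$. Average any Hermitian metric on $\pi^{-1}(U)$ over $T_\lambda$. An $\varepsilon$-splitting of a divisor $D\in U$ cannot separate two points of the same disc. Therefore its action factors through $T_\lambda$, and the averaged metric is admissible.
\end{proof}

Let $Z_\varepsilon\subset\PP^n$ be the set of divisors which have no $\varepsilon$-splitting. It is closed.

\begin{lemma}\label{lem:vanish}
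For an admissible metric, every product of Chern forms of total degree $4n$ vanishes outside $\pi^{-1}(Z_\varepsilon)$.
\end{lemma}

\begin{proof}
Near a point outside $\pi^{-1}(Z_\varepsilon)$ the metric is invariant under a holomorphic action of $F$ with finite stabilizers. The generating holomorphic vector field does not vanish, so there are local coordinates $\tau_1,\dots,\tau_{2n}$ in which $F$ acts by translating $\tau_1$. The matrix $h$ of the metric depends neither on $\tau_1$ nor on $\bar\tau_1$. Hence the curvature $\bar\partial(h^{-1}\partial h)$ involves neither $d\tau_1$ nor $d\bar\tau_1$, and a form of top degree made from it is zero.
\end{proof}

\subsection{The comparison theorem}

\begin{theorem}\label{thm:chern}
For all $n\geq 2$ and $t\neq0$ the manifolds $Q_{n,t}$ and $K_n$ have the same Chern numbers. Equivalently, they define the same complex cobordism class.
\end{theorem}

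\begin{proof}
The support of a divisor in $Z_\varepsilon$ has diameter at most $n\varepsilon$. Hence, as $\varepsilon\to 0$, the compact sets $Z_\varepsilon$ decrease to the finite set of divisors $m[e]$ with $me=0$. Choose a point $e_0\in E$ with $me_0\neq0$, and let $O=E\setminus\{e_0\}$. Then $Z_\varepsilon\subset U_O$ for small $\varepsilon$, and we fix such an $\varepsilon$.

Let $\chi:\PP^n\to[0,1]$ be a smooth function with support in $U_O$, which is equal to $1$ on a neighborhood $U'$ of $Z_\varepsilon$. By Lemma \ref{lem:exist} there are admissible metrics $h_K$ on $K$ and $h$ on $Q$. The metric
\[
h_Q=(\chi\circ\pi)\,\phi_O^*h_K+(1-\chi\circ\pi)\,h
\]
is admissible too. We calculate the Chern numbers with $h_Q$ and $h_K$. By Lemma \ref{lem:vanish} it is enough to integrate over $\pi^{-1}(U')$ and over $\pi_0^{-1}(U')$. The map $\phi_O$ is a holomorphic isometry between these two sets, so the integrals agree.
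\end{proof}

Consequently all Hirzebruch genera of $Q_{n,t}$, for example the signature and the elliptic genus, are those of $K_n$. The Chern numbers themselves are given by the formulas of \cite{NW}.

\section{A complex over the exterior algebra on three generators}\label{sec:algebra}

This section is pure algebra. The complex studied here will reappear in Section \ref{sec:hodge} as a part of a Dolbeault complex.

\subsection{Conventions}

All vector spaces have a parity, and tensor products follow the Koszul sign rule. They also have a $\Z^3$-grading. The {\em weight} of a homogeneous element is the corresponding monomial in $w_1,w_2,w_3$, and its {\em degree} is the degree of this monomial. If a finite group $G$ acts on such a space $U$, then $[U]$ denotes its graded character, with coefficients in the representation ring of $G$. Parity does not contribute signs to $[U]$. We allow infinite sums with finitely many terms below any given degree.

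Let $\Lambda$ be the exterior algebra on odd generators $\theta_1,\theta_2,\theta_3$ of weights $w_1,w_2,w_3$. We put
\[
\Theta=\theta_1\theta_2\theta_3,\qquad \Delta=w_1w_2w_3,\qquad\text{and we have}\quad[\Lambda]=(1+w_1)(1+w_2)(1+w_3).
\]
The generators $\theta_i$ act on tensor products of modules as derivations. A tensor product with a free factor is free.

Let $W$ be the span of the $\theta_i$, regarded as an even space. The Koszul resolution $P$ of the trivial module $\C$ has terms $P_q=\Lambda\otimes\Sym^qW$. Splicing it with its dual by the multiplication by $\Theta$, we obtain the Tate resolution $\hat P$, cf.\ \cite{BGG,EFS}. It is an exact complex of free modules $\hat P_q=\Lambda\otimes U_q$, $q\in\Z$, where
\[
U_q=\Sym^qW\quad(q\geq0),\qquad U_q=(\Sym^{-1-q}W\otimes\ext^3W)^*\quad(q<0).
\]
The space $U_q$ has degree $q$ for $q\geq0$, and degree $q-2$ for $q<0$. For a $\Lambda$-module $X$ we write
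\[
\Tor_i(X)=H_i(P\otimes_\Lambda X),\qquad \hTor_i(X)=H_i(\hat P\otimes_\Lambda X).
\]
Tate homology $\hTor$ vanishes on free modules, and $\hTor_q(\C)=U_q$. The quotient map $\hat P\to P$ induces
\begin{equation}\label{eq:compare}
\hTor_i(X)\to\Tor_i(X),\quad\text{which is bijective for $i\geq1$ and injective for $i=0$.}
\end{equation}

Let $\sigma_q=[U_q]$. We define Laurent polynomials $\omega_r$, $r\in\Z$, by
\begin{equation}\label{eq:omega}
\omega_0=1,\qquad \omega_r+\omega_{r+1}=[\Lambda]\,\sigma_r .
\end{equation}
Then $\omega_{-r}(w)=\omega_r(w^{-1})$. Since $\sum_{q\geq0}(-1)^q\sigma_q=1/[\Lambda]$, we have
\begin{equation}\label{eq:omegasum}
\sum_{q\geq r}(-1)^{q-r}\sigma_q=\frac{\omega_r}{[\Lambda]}\qquad\text{for all } r\in\Z.
\end{equation}

\subsection{The character formula}

Let $H=\Lambda\zeta$ be the free module on an odd generator $\zeta$ of weight $1$. The cohomology of $H$ with respect to the multiplication by $\Theta$ is the six-dimensional module
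\[
N=(\theta_1,\theta_2,\theta_3)H/\Theta H.
\]
Let $c=(c_1,\dots,c_l)$ be a sequence of nonzero complex numbers, and let $G\subset S_l$ be its stabilizer. On $H^{\otimes l}$ consider the differential $d_c=\sum_a c_a\Theta^{(a)}$, where $\Theta^{(a)}$ multiplies the $a$-th factor by $\Theta$. We want to know the cohomology of
\[
A_c=\big(\C\otimes_\Lambda H^{\otimes l},\ d_c\big).
\]

Let $V\subset\C^l$ be the subspace of vectors with sum $0$, with the permutation action of $G$. If $c$ is not constant, then the $G$-invariant covector $(1/c_1,\dots,1/c_l)$ is nonzero on $V$. Its kernel $V'\subset V$ satisfies $[V']=[V]-1$.

\begin{proposition}\label{prop:main}
We have
\[
[H^*(A_c)]=\frac{[N^{\otimes l}]}{[\Lambda]}+\frac{1+\Delta}{[\Lambda]}\sum_{j=0}^{l-1}\Delta^j\,[\ext^jV]\,\omega_{l-1-2j}\;-\;e_c,
\]
where $e_c=(1+\Delta)\,\Delta^{l/2-1}\,[\ext^{l/2-1}V']$ if $l$ is even and $c$ is not constant, and $e_c=0$ otherwise.
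\end{proposition}

\begin{example}
For $l=1,2,3,4$ the dimension of $H^*(A_c)$ is $1,8,36,188$ if $c$ is constant. For $l=2,3,4$ it is $6,36,184$ if $c$ is not constant.
\end{example}

The proof occupies the rest of this section.

\subsection{Two spectral sequences}

Consider the complex of $\Lambda$-modules
\[
\cT_1=\big(\C\alpha\xrightarrow{\ \partial\ }H\xrightarrow{\ \partial\ }\C\beta\big),\qquad \partial\alpha=\Theta\zeta,\quad\partial\zeta=\beta,
\]
placed in positions $p=-1,0,1$. The outer terms are trivial modules, $\alpha$ is odd of weight $\Delta$, and $\beta$ is even of weight $1$. The only cohomology of $\cT_1$ is $N$, in position $0$. Let $\delta$ be the odd operator which sends $\alpha$ to $\beta$ and kills $H$ and $\beta$. We have $\delta\partial=\partial\delta=0$. On $\cT=\cT_1^{\otimes l}$ we put
\[
\delta_c=\sum_a c_a^{-1}\delta^{(a)},\qquad D=\partial-\delta_c .
\]

In the $a$-th factor the elements $\alpha$ and $D\alpha=\Theta\zeta-c_a^{-1}\beta$ span a contractible subcomplex of trivial modules. The quotient is $H$ with the differential $c_a\Theta$. Hence we obtain a $G$-equivariant surjection $(\cT,D)\to(H^{\otimes l},d_c)$. Its kernel has a finite filtration with contractible quotients, so the surjection remains a quasi-isomorphism after tensoring with $P$ or with $\hat P$.

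We say that an element of $\hat P_q\otimes_\Lambda\cT^p$ has {\em level} $i=q-p$. If its weight is $g$, then we call $g\Delta^{-i}$ its {\em total weight}. The differential of $\hat P$ and $\partial$ preserve the weight and lower the level by $1$. The operator $\delta_c$ divides the weight by $\Delta$ and lowers the level by $2$. Thus all three multiply the total weight by $\Delta$. The part of a given total weight is finite dimensional, so no questions of convergence arise below.

Since $H^{\otimes l}$ is free, the total complex $\hat P\otimes_\Lambda\cT$ is acyclic, and $P\otimes_\Lambda\cT$ is quasi-isomorphic to $A_c$. Under this quasi-isomorphism the total weight corresponds to the weight of $A_c$. The filtration by level gives two spectral sequences
\[
\hat E^2_i=\hTor_i(N^{\otimes l})\ \Longrightarrow\ 0,\qquad\qquad E^2_i=\Tor_i(N^{\otimes l})\ \Longrightarrow\ H^*(A_c),
\]
and a map from the first to the second. The differential $d^r$ lowers the level by $r$ and multiplies the weight by $\Delta^{1-r}$. The differential $d^2$ is induced by $-\delta_c$. Taking the characters of all pages with respect to the weight, we have
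\begin{equation}\label{eq:abut}
[H^*(A_c)]=\sum_i\Delta^{-i}[E^\infty_i].
\end{equation}

\subsection{Tate homology of $N^{\otimes l}$}

The tensor products of the elements $\alpha$ and $\beta$ span a subspace $R\subset\cT$. Since $\alpha$ is odd and $\beta$ is even, $R$ is the exterior algebra of $\C^l$. Its part $R^j=\ext^j\C^l$, with $j$ factors equal to $\alpha$, has weight $\Delta^j$ and position $l-2j$. The operators $\delta^{(a)}$ act on $R$ as the contractions with the coordinate covectors. Let $\delta_{\bf 1}=\sum_a\delta^{(a)}$.

\begin{lemma}\label{lem:rows}
The complex $(\hat E^2,d^2)$ has a $G$-invariant filtration whose quotients are the complexes $(R_q\otimes U_q,\pm\delta_c)$, $q\in\Z$, where
\[
R_{-1}=\ker\delta_{\bf 1},\qquad R_0=\coker\delta_{\bf 1},\qquad R_q=R\quad\text{for }q\neq0,-1.
\]
The level of $R_q^j\otimes U_q$ is $q+2j-l$.
\end{lemma}

We will call these quotients the {\em rows}.

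\begin{proof}
We calculate $\hTor(N^{\otimes l})$ from the complex $(\cT,\partial)$, filtered by position. The summands of $\cT$ which have a factor $H$ are free. So the first page of this auxiliary spectral sequence is $\bigoplus_q R\otimes U_q$. The operators $\delta^{(a)}$ are chain maps of $(\cT,\partial)$, and they act on this spectral sequence preserving $q$.

The possible differentials go from $R^j\otimes U_q$ to $R^{j-k}\otimes U_{q+2k-1}$, with $k\geq1$. They preserve the degree, so we must have $\deg U_{q+2k-1}-\deg U_q=3k$. The left hand side is $2k+1$ if $q<0\leq q+2k-1$, and $2k-1$ otherwise. Hence $k=1$ and $q=-1$.

The spaces $U_{-1}$ and $U_0$ are lines. Thus the only differential is an operator on $R$ which lowers $j$ by one. After a change of sign depending on $j$, it anticommutes with every contraction $\delta^{(a)}$. The contractions generate $R$ from $R^l$, so the operator is determined by its value on $R^l$, and it is itself a contraction. The complex $(\cT,\partial)$ has an action of the full group $S_l$, hence the operator is a multiple of $\delta_{\bf 1}$.

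It remains to show that this multiple is not zero. Using the subcomplex $\cT_1\otimes\beta^{\otimes(l-1)}$ we can assume that $l=1$. If the differential were zero, then $\alpha\otimes U_{-1}$ would give a nonzero element of degree $0$ in $\hTor_0(N)$. But by \eqref{eq:compare} this space is contained in $\C\otimes_\Lambda N$, which lies in degree $1$.
\end{proof}

As representations of $G$ we have $R^j_{-1}=\ext^jV$, and $\delta_{\bf 1}$ identifies $R_0^{j+1}$ with $\ext^jV$. In both cases $\delta_c$ becomes, up to sign, the contraction with the restriction of $(1/c_a)$ to $V$.

Now we determine the differentials of $\hat E$. Let
\[
a_i=[\hat E^2_i/\ker d^2],\qquad b_i=[\hat E^3_i/\ker d^3],\qquad
\rho_i=\sum_{j=0}^{l-1}\Delta^{j+1}\,[\ext^jV]\,\sigma_{i+l-2-2j}.
\]

\begin{lemma}\label{lem:diff}
We have $\hat E^4=0$, and
\[
\sum_{i\geq1}(-1)^{i+1}\big(a_i+b_i+\Delta^{-1}b_{i+1}\big)=\sum_{i\geq1}(-1)^{i+1}\rho_i-\frac{e_c}{1+\Delta^{-1}}.
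\]
\end{lemma}

\begin{proof}
The contraction with a nonzero invariant covector makes the exterior algebra of a representation an exact complex. The quotient of the $(j+1)$-st exterior power by the cycles is the $j$-th exterior power of the kernel of the covector. Hence the rows with $q\neq0,-1$ are exact, and in them
\[
\big[(R^{j+1}\otimes U_q)/\ker\delta_c\big]=\Delta^{j+1}\,[\ext^jV]\,\sigma_q .
\]
This space has level $i=q+2j+2-l$, and its character is the $j$-th term of $\rho_i$.

The rows $q=0$ and $q=-1$ occupy levels of different parity, and $d^2$ preserves the parity of the level. Therefore $\hat E^3$ is the sum of the homologies of these two rows. The characters of the terms and of the homology of a complex determine the characters of the images of its differentials. So $a_i$ can be calculated row by row. We distinguish two cases.

\smallskip
{\em Suppose that $c$ is constant.} Then $\delta_c$ vanishes on the two special rows. Hence $\hat E^3$ consists of a copy of $\ext^jV$ of weight $\Delta^{j+1}$ and level $2j+2-l$ (from the row $0$), and a copy of weight $\Delta^{j-1}$ and level $2j-1-l$ (from the row $-1$), for each $j$.

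The part of weight $\Delta^k$ has level $2k-l$ in the row $0$, and level $2k+1-l$ in the row $-1$. Hence the only differential $d^r$ with $r\geq3$ which can be nonzero is $d^3$, from the row $0$ to the row $-1$. The spectral sequence converges to zero, so this map is an isomorphism.

It follows that $b_i$ is the term of $\rho_i$ containing $\sigma_0=1$, and $\Delta^{-1}b_{i+1}$ is the term of $\rho_i$ containing $\sigma_{-1}=\Delta^{-1}$, whenever such terms are present. Thus $a_i+b_i+\Delta^{-1}b_{i+1}=\rho_i$ for all $i$.

\smallskip
{\em Suppose that $c$ is not constant.} Then the two special rows are exact as well, so $\hat E^3=0$ and $b_i=0$. In the terms of $\rho_i$ containing $\sigma_0$ we have to replace $[\ext^jV]$ by $[\ext^{j-1}V']$ to obtain $a_i$. In the terms containing $\sigma_{-1}$ we have to replace it by $[\ext^jV']$.

We have $[\ext^jV]=[\ext^jV']+[\ext^{j-1}V']$. Hence for each $j\geq 0$ the difference $\rho_i-a_i$ is equal to $\Delta^{j+1}[\ext^jV']$ at the two levels $i=2j+2-l$ and $i=2j+3-l$, and it is zero at all other levels. In the alternating sum over $i\geq1$ these two terms cancel or are both absent, unless $2j+3-l=1$. This happens only for even $l$, and then the remaining term is $\Delta^{l/2}[\ext^{l/2-1}V']=e_c/(1+\Delta^{-1})$.
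\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}

By \eqref{eq:compare} the differential $d^2$ has the same kernel on $E^2_i$ as on $\hat E^2_i$ for $i\geq2$. It vanishes on $E_0^2$ and $E^2_1$. Hence $\hat E^3_i\to E^3_i$ is bijective for $i\geq2$ and injective for $i=0,1$. Consequently $d^3$ has the same kernel on $E^3_i$ as on $\hat E^3_i$ for $i\geq3$, and it vanishes on $E^3_i$ for $i\leq2$. Since $\hat E^4=0$, we obtain $E^4=E^\infty$, and
\[
[E^\infty_1]=a_1+b_1,\qquad [E_2^\infty]=b_2,\qquad E^\infty_i=0\quad\text{for }i\geq3 .
\]
By \eqref{eq:abut}
\[
[H^*(A_c)]=[E^\infty_0]+\Delta^{-1}(a_1+b_1)+\Delta^{-2}b_2 .
\]

The unknown term $[E_0^\infty]$ is determined by the Euler characteristic $\sum_i(-1)^i[E^2_i]=[N^{\otimes l}]/[\Lambda]$. We split $E^2$ into $E^\infty$ and the sources and targets of $d^2$ and $d^3$. This gives
\[
\frac{[N^{\otimes l}]}{[\Lambda]}=[E_0^\infty]-(a_1+b_1)+b_2+(1+\Delta^{-1})\sum_{i\geq2}(-1)^ia_i+(1-\Delta^{-2})\sum_{i\geq3}(-1)^ib_i .
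\]
Subtracting the two equations we get
\[
[H^*(A_c)]-\frac{[N^{\otimes l}]}{[\Lambda]}=(1+\Delta^{-1})\sum_{i\geq1}(-1)^{i+1}\big(a_i+b_i+\Delta^{-1}b_{i+1}\big).
\]
By \eqref{eq:omegasum} we have
\[
\sum_{i\geq1}(-1)^{i+1}\rho_i=\frac1{[\Lambda]}\sum_{j=0}^{l-1}\Delta^{j+1}\,[\ext^jV]\,\omega_{l-1-2j},
\]
and Lemma \ref{lem:diff} completes the proof. \qed

\section{Hodge numbers of Bogomolov--Guan manifolds}\label{sec:hodge}

\subsection{Decomposition by partitions}

Let $\lambda=(\lambda_1,\dots,\lambda_l)$ be a partition of $m$ with $l=l(\lambda)$ parts, and let $g(\lambda)$ be the greatest common divisor of the parts. Let $\mu_1,\dots,\mu_d$ be the multiplicities of the $d$ different parts. Let $M_\lambda\subset M$ be the fixed locus of the Young subgroup $S_{\lambda_1}\times\dots\times S_{\lambda_l}$. The group $G_\lambda=S_{\mu_1}\times\dots\times S_{\mu_d}$ acts on $M_\lambda$ by permuting the blocks of equal size. We will use the following results of Kurnosov and R\'ios Ortiz.

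\begin{theorem}[{\cite[\S\S2--3]{KR}}]\label{thm:KR}
The Fr\"olicher spectral sequence of $Q$ degenerates at the first page, and the Dolbeault cohomology decomposes as
\[
H^{p,q}(Q)\simeq\bigoplus_{\lambda}H^{p-m+l(\lambda),\,q-m+l(\lambda)}(M_\lambda)^{G_\lambda}.
\]
\end{theorem}

It is shown in \cite{KR} that $M_\lambda$ has at most $g(\lambda)^4$ components. This bound is always attained.

\begin{lemma}\label{lem:components}
The manifold $M_\lambda$ has $g(\lambda)^4$ connected components, and each of them is $G_\lambda$-invariant.
\end{lemma}

\begin{proof}
In the coordinates of Lemma \ref{lem:local} a point of $M_\lambda$ is given by $z\in E^l$ and $\xi\in F^l$ with $\sum\lambda_az_a=0$ and $\sum\lambda_a\xi_a=0$. Let $\lambda'_a=\lambda_a/g(\lambda)$. The point
\[
\Big(\sum_a\lambda'_az_a,\ \sum_a\lambda'_a\xi_a\Big)\in E\times F
\]
is killed by $g(\lambda)$. It is not changed by \eqref{eq:transition}, because
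\[
\sum_a\lambda_a'\Big(m\,\bar g(z_a)-\sum_b\lambda_b\,\bar g(z_b)\Big)=0.
\]
We obtain a locally constant $G_\lambda$-invariant map from $M_\lambda$ onto a set of $g(\lambda)^4$ elements. The vector $(\lambda'_a)$ is primitive, so each fiber of this map is a bundle with connected base and connected fibers.
\end{proof}

\subsection{The Dolbeault complex of a component}

We record the bidegree $(p,q)$ by the monomial $u^pv^q$. For a representation $V$ we write $\ext_vV=\sum_j v^j[\ext^jV]$.

\begin{lemma}\label{lem:model}
Let $C$ be a component of $M_\lambda$, and let $c=(\lambda_1^{-2},\dots,\lambda_l^{-2})$. The bigraded $G_\lambda$-character of $H^{*,*}(C)$ is
\[
u^{l-1}\cdot[H^*(A_c)]\cdot\ext_vV,\qquad\text{where}\quad(w_1,w_2,w_3)=(u,v,u^{-1}).
\]
\end{lemma}

\begin{proof}
The restrictions of the forms $x_i,y_i$ to $C$ depend only on the block containing $i$. We denote them by $x_a,y_a$, where $a=1,\dots,l$. They span the cotangent bundle, and by \eqref{eq:forms} they satisfy
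\[
\sum_a\lambda_ax_a=\sum_a\lambda_ay_a=0,\qquad \bar\partial y_a=\sum_b\lambda_bx_b\bar x_b-m\,x_a\bar x_a,\qquad \bar\partial x_a=\bar\partial\bar x_a=\bar\partial\bar y_a=0 .
\]
The manifold $C$ is a principal torus bundle over a torus. The algebra generated by these forms calculates $H^{*,*}(C)$, since its inclusion in the Dolbeault complex induces an isomorphism on the second page of the Borel spectral sequence \cite[Appendix Two]{Hi}; see also \cite[\S3]{KR}. The forms $\bar y_a$ generate a tensor factor with zero differential and with character $\ext_vV$. It remains to identify the algebra $\mathcal A$ generated by the $x_a,\bar x_a,y_a$.

Consider the exterior algebra on $x,\bar x,\zeta$, with $\zeta$ of bidegree $(1,0)$ and $\bar\partial\zeta=x\bar x$. Take $l$ copies of it, and let $\Lambda$ act on the $a$-th copy by
\[
\theta_1=\lambda_ax_a,\qquad\theta_2=\lambda_a\bar x_a,\qquad\theta_3=\partial/\partial\zeta_a .
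\]
Then the $a$-th copy is the free module $H$ generated by $\zeta_a$, and its differential is $\lambda_a^{-2}\Theta$. The tensor product of the copies is $(H^{\otimes l},d_c)$. The operators $\theta_1,\theta_2,\theta_3$ have bidegrees $u,v,u^{-1}$, and the element $\zeta_1\cdots\zeta_l$ has bidegree $u^l$.

Put $y_a=\sum_b\lambda_b\zeta_b-m\zeta_a$. These elements span the space of linear combinations of the $\zeta_a$ killed by $\theta_3$. Hence $\mathcal A$ is identified with the kernel of $\theta_3$ on $H^{\otimes l}/(\theta_1,\theta_2)H^{\otimes l}$. This quotient is free over the exterior algebra on $\theta_3$. So $\theta_3$ induces a $G_\lambda$-equivariant isomorphism $A_c\to\mathcal A$. It anticommutes with the differentials and has bidegree $u^{-1}$.
\end{proof}

\subsection{The formula}

From now on $\omega_r$ denotes the Laurent polynomial \eqref{eq:omega} evaluated at $(u,v,u^{-1})$. Explicitly, if $h_r$ is the complete symmetric polynomial of degree $r\geq0$, then
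\[
\omega_0=1,\qquad \omega_{r+1}=\frac{(1+u)^2(1+v)}{u}\,h_r(u,v,u^{-1})-\omega_r,\qquad\omega_{-r}(u,v)=\omega_r(u^{-1},v^{-1}).
\]
Define polynomials $\eta_k(u,v)$ by
\[
\sum_{k\geq0}\eta_k\,q^k=\frac{(1+uq)(1+vq)^2(1+u^2vq)^2(1+uv^2q)}{(1-q)(1-u^2q)(1-uvq)^2(1-v^2q)(1-u^2v^2q)} .
\]
They are the Hodge polynomials of the symmetric products of a primary Kodaira surface. For a partition $\lambda$ let
\[
\Pi_\lambda(z)=\big((1+z)(1+v)\big)^{d-1}\prod_{k=1}^d\big(1+zv+\dots+(zv)^{\mu_k-1}\big),
\]
and let $[z^j]$ denote the coefficient of $z^j$. We set
\[
\Phi_\lambda=\frac{\eta_{\mu_1}\cdots\eta_{\mu_d}}{(1+u)^2(1+v)^2}+\frac{u^l}{(1+u)^2}\sum_{j=0}^{l-1}v^j\,\omega_{l-1-2j}\,[z^j]\Pi_\lambda(z)\;-\;e_\lambda,
\]
where
\[
e_\lambda=\begin{cases}(1+v)\,u^{l-1}v^{l/2-1}\,[z^{l/2-1}]\dfrac{\Pi_\lambda(z)}{1+z}&\text{if $l$ is even and $d\geq2$,}\\[6pt]
0&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:hodge}
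For all $n\geq2$ and $t\neq0$ we have
\[
\sum_{p,q}h^{p,q}(Q_{n,t})\,u^pv^q=\sum_{\lambda\vdash n+1}g(\lambda)^4\,(uv)^{n+1-l(\lambda)}\,\Phi_\lambda(u,v).
\]
The Poincar\'e polynomial of $Q_{n,t}$ is obtained by setting $u=v$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:KR} and Lemma \ref{lem:components} we have to show that $\Phi_\lambda$ is the $G_\lambda$-invariant part of the character in Lemma \ref{lem:model}. We apply Proposition \ref{prop:main}. The stabilizer of $c$ is $G_\lambda$, and $c$ is constant if and only if $d=1$. We have $\Delta=v$ and $u[\Lambda]=(1+u)^2(1+v)$.

Since $\ext_vV=\ext_v\C^l/(1+v)$, the first term of the proposition contributes
\[
\frac{u^l\,[N^{\otimes l}]\cdot\ext_v\C^l}{(1+u)^2(1+v)^2}.
\]
The numerator is the character of the $l$-th tensor power, with Koszul signs, of a bigraded space with character
\[
u[N](1+v)=(1+u+v+u^2+uv+u^2v)(1+v)=\eta_1 .
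\]
Its invariant part is a product of graded symmetric powers, that is $\eta_{\mu_1}\cdots\eta_{\mu_d}$.

For the other two terms we need the invariants of $\ext_zV\cdot\ext_vV$. The $S_\mu$-invariant part of $\ext_z\C^\mu\cdot\ext_v\C^\mu$ is
\[
[q^\mu]\,\frac{(1+zq)(1+vq)}{(1-q)(1-zvq)}=(1+z)(1+v)\big(1+zv+\dots+(zv)^{\mu-1}\big).
\]
Hence the $G_\lambda$-invariant part of $\ext_zV\cdot\ext_vV$ is $\Pi_\lambda(z)$, and that of $\ext_zV'\cdot\ext_vV$ is $\Pi_\lambda(z)/(1+z)$. This gives the second and the third term of $\Phi_\lambda$.
\end{proof}

\begin{remark}
The Hodge numbers in the theorem are those of the complex structure constructed in Section \ref{sec:BG}. By \cite{KR} they do not change under small deformations. We make no claim about the Hodge numbers of distant deformations.
\end{remark}

\subsection{Examples}

For $n=2$ and $u=v$ the three partitions give
\[
\Phi_{(3)}=1,\qquad\Phi_{(2,1)}=1+3u+4u^2+3u^3+u^4,\qquad\Phi_{(1,1,1)}=1+5u^2+15u^4+5u^6+u^8 .
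\]
The Poincar\'e polynomial is $81u^4\Phi_{(3)}+u^2\Phi_{(2,1)}+\Phi_{(1,1,1)}$. The term $e_\lambda$ appears with $l\geq4$ for the first time when $n=4$. There it is $u^5(1+u)^2$, and
\[
\Phi_{(2,1,1,1)}=1+3u+7u^2+14u^3+28u^4+48u^5+58u^6+48u^7+\dots+u^{12}.
\]
Here are the Betti numbers up to the middle degree, and the Euler characteristic.
\[
\begin{array}{c|ccccccccc|c}
n&b_0&b_1&b_2&b_3&b_4&b_5&b_6&b_7&b_8&\chi\\ \hline
2&1&0&6&3&100&&&&&108\\
3&1&0&6&3&37&21&408&&&448\\
4&1&0&6&3&22&23&72&95&790&750
\end{array}
\]
The last column agrees with the Euler characteristic $m^3\sum_{k\mid m}k$ of $K_n$, as it must by Theorem \ref{thm:chern}.

\section{Torsion in the integral cohomology}\label{sec:torsion}

Let $h\in H^2(Q;\Z)$ be the pull-back by $\pi$ of the hyperplane class. It was observed in \cite{KR} that $h^2$ vanishes in real cohomology. With integer coefficients this class retains information about $t$.

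\begin{theorem}\label{thm:torsion}
Let $n\geq2$, and let $p>n+1$ be a prime dividing $t$. Then $h^2\in H^4(Q_{n,t};\Z)$ is a torsion class whose order is divisible by $p$. Hence for each $n\geq2$ the manifolds $Q_{n,t}$ represent infinitely many homotopy types.
\end{theorem}

\begin{proof}
Let $Y=M/S_m$, and let $h_Y$ and $h_M$ be the pull-backs of the hyperplane class to $Y$ and to $M$. Over $\R$ the class $h_M$ is a multiple of the class of $\sum_jx_j\bar x_j$. By \eqref{eq:forms} this form is cohomologous to $m\,x_1\bar x_1$, whose square is zero. The map $H^*(Y;\R)\to H^*(M;\R)$ is injective. Therefore $h_Y^2$ and $h^2=f^*h_Y^2$ are torsion classes.

Now we take coefficients in $\FF_p$. The map $B\to\PP^n$ has degree $m!$, which is prime to $p$. So the class of a point of $\PP^n$ pulls back to a nonzero class on $B$.

The bundle $M\to B$ is induced from the line bundles \eqref{eq:Pi}, whose Chern classes are divisible by $t$. Hence $H^1(T;\FF_p)$ transgresses to zero. Since it generates the cohomology of the fiber, the Serre spectral sequence degenerates, and $H^*(B;\FF_p)\to H^*(M;\FF_p)$ is injective. Thus $h_M^n\neq0$, and so $h_Y^n\neq0$, modulo $p$.

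As $p$ does not divide $|S_m|$, the space $Y$ is an oriented $\FF_p$-homology manifold. The map $f$ has degree one, so by Poincar\'e duality $f^*$ is injective. Therefore $h^n\neq0$ modulo $p$, and in particular $h^2\neq0$ modulo $p$. A torsion class of order prime to $p$ is divisible by $p$, so $p$ divides the order of $h^2$.

The cohomology of a compact manifold has $p$-torsion for only finitely many primes $p$. Letting $t$ run through the primes we obtain the last statement.
\end{proof}

\begin{thebibliography}{BGG}

\bibitem[Be]{Be} A. Beauville, {\em Vari\'et\'es K\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983), 755--782.

\bibitem[BGG]{BGG} I. N. Bernstein, I. M. Gelfand, S. I. Gelfand, {\em Algebraic bundles over $\PP^n$ and problems of linear algebra}, Funct. Anal. Appl. 12 (1978), 212--214.

\bibitem[Bo]{Bo} F. A. Bogomolov, {\em On Guan's examples of simply connected non-K\"ahler compact complex manifolds}, Amer. J. Math. 118 (1996), 1037--1046.

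\bibitem[Bott]{Bott} R. Bott, {\em Vector fields and characteristic numbers}, Michigan Math. J. 14 (1967), 231--244.

\bibitem[CG]{CG} J. Cheeger, M. Gromov, {\em Collapsing Riemannian manifolds while keeping their curvature bounded I}, J. Differential Geom. 23 (1986), 309--346.

\bibitem[EFS]{EFS} D. Eisenbud, G. Fl{\o}ystad, F.-O. Schreyer, {\em Sheaf cohomology and free resolutions over exterior algebras}, Trans. Amer. Math. Soc. 355 (2003), 4397--4426.

\bibitem[GS]{GS} L. G\"ottsche, W. Soergel, {\em Perverse sheaves and the cohomology of Hilbert schemes of smooth algebraic surfaces}, Math. Ann. 296 (1993), 235--245.

\bibitem[Gu]{Gu} D. Guan, {\em Examples of compact holomorphic symplectic manifolds which are not K\"ahlerian II}, Invent. Math. 121 (1995), 135--145; {\em III}, Internat. J. Math. 6 (1995), 709--718.

\bibitem[Ha]{Ha} M. Haiman, {\em $t,q$-Catalan numbers and the Hilbert scheme}, Discrete Math. 193 (1998), 201--224.

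\bibitem[Hi]{Hi} F. Hirzebruch, {\em Topological methods in algebraic geometry}, third edition, with appendices by R. L. E. Schwarzenberger and A. Borel, Springer, 1966.

\bibitem[KR]{KR} N. Kurnosov, \'A. D. R\'ios Ortiz, {\em Hodge theory and topology of Bogomolov--Guan manifolds}, arXiv:2611.01210.

\bibitem[NW]{NW} M. Nieper-Wi{\ss}kirchen, {\em On the Chern numbers of generalised Kummer varieties}, Math. Res. Lett. 9 (2002), 597--606.

\bibitem[Pr]{Pr} D. Prill, {\em Local classification of quotients of complex manifolds by discontinuous groups}, Duke Math. J. 34 (1967), 375--386.

\bibitem[Ya]{Ya} D. Yang, {\em A residue theorem for secondary invariants of collapsing Riemannian manifolds}, Ph.D. thesis, SUNY Stony Brook, 1986.

\end{thebibliography}

\end{document}
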